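\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Involutive $n$-homomorphisms]{A short proof of the Park--Trout theorem on involutive $n$-homomorphisms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020 Classification: Primary 46L05; Secondary 46K05, 47B48}

\begin{abstract}
A linear map that preserves products of $n$ factors is called an $n$-homomorphism. Park and Trout showed that a $*$-preserving $n$-homomorphism of $C^*$-algebras is a $*$-homomorphism when $n$ is even, and a difference of two orthogonal $*$-homomorphisms when $n$ is odd. We give a short proof based on the existence and uniqueness of positive roots. One argument covers unital and nonunital algebras, and the parity of $n$ enters only in its last step. Automatic continuity, on which the original proof depends, is obtained as a corollary.
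\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n \geq 2$. An \emph{$n$-homomorphism} from a complex algebra $A$ to a complex algebra $B$ is a linear map $\phi : A \to B$ satisfying
\[
\phi(a_1 \cdots a_n) = \phi(a_1) \cdots \phi(a_n) \qquad (a_1, \dots, a_n \in A).
\]
For $*$-algebras, we call $\phi$ \emph{involutive} if also $\phi(a^*) = \phi(a)^*$ for all $a$. Two maps $\psi_1, \psi_2 : A \to B$ are \emph{orthogonal} if $\psi_1(a)\psi_2(b) = \psi_2(b)\psi_1(a) = 0$ for all $a$ and $b$. The obvious involutive $n$-homomorphisms are the $*$-homomorphisms and, for odd $n$, the differences of two orthogonal $*$-homomorphisms.

Hejazian, Mirzavaziri, and Moslehian \cite{HMM} asked whether involutive $n$-homomorphisms of $C^*$-algebras must be continuous, and Bra\v{c}i\v{c} and Moslehian \cite{BM} studied the case $n = 3$. Park and Trout \cite{PT} settled the question and went on to show that the obvious examples are the only ones. Their proof first establishes continuity, using the Cohen Factorization Theorem and positivity for even $n$, and a spectral argument adapted from Harris \cite{Har} for odd $n$. In the nonunital case they then use an approximate unit to write $\phi = e\psi$, where $\psi$ is a $*$-homomorphism and $e = e^* = e^n$ is a multiplier of $C^*(\phi(A))$. Finally, they split $e$ into spectral projections. One can also reach such a factorization through second duals (see \cite[Theorem 5.1]{HMM} and \cite[Section 3]{BM}), but that route likewise needs $\phi$ to be bounded.

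The proof given here needs no continuity argument, factorization theorem, approximate unit, or multiplier. We define $\psi$ by an algebraic condition and observe that the positive elements $\phi(a)^*\phi(a)$ and $\psi(a)^*\psi(a)$ have the same $(n-1)$-th power. They are therefore equal. After polarization, a one-line multiplication shows that
\[
\tfrac12(\psi + \phi) \quad \text{and} \quad \tfrac12(\psi - \phi)
\]
are orthogonal $*$-homomorphisms, and their difference is $\phi$.

Some of the ingredients are borrowed. The map $\psi$ is the associated homomorphism of \cite[Theorem 4.5]{PT}, which for unital $A$ goes back to \cite[Proposition 2.2]{HMM}. The cancellation argument that opens the proof of Lemma \ref{lem:psi} is the one behind the Coherent Factorization Lemma \cite[Lemma 4.3]{PT}; see also \cite[Theorem 2.4]{HMM}. For $n = 3$, Lemma \ref{lem:psi} is essentially the known construction of a $*$-homomorphism from a morphism of ternary rings of operators (see Hamana \cite{Ham}, Blecher and Werner \cite{BW}, and Abadie and Ferraro \cite[Section 2]{AF}). Our contribution is the root argument of Lemma \ref{lem:root} and its combination with the formulas above, which together replace the analytic part of \cite{PT}.

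Section 2 contains the two lemmas, Section 3 proves the theorem, and Section 4 deduces automatic continuity. No result from the papers just cited is used. Besides the $C^*$-identity and the positivity of $b^*b$, the proof of the theorem requires two textbook consequences of the functional calculus (see \cite[Chapter 2]{Mur}), valid in any $C^*$-algebra for every $k \geq 1$:
\begin{itemize}
\item[(R1)] Products of $k$ elements span the algebra. Indeed, the positive elements span it, and each of them is a $k$-th power.
\item[(R2)] If $x, y \geq 0$ and $x^k = y^k$, then $x = y$. To see this, apply $t \mapsto t^{1/k}$.
\end{itemize}

\section{The Associated Homomorphism}

In this section, $\phi : A \to B$ is an involutive $n$-homomorphism of $C^*$-algebras, and $m = n-1$. We do not assume that $\phi$ is bounded or that either algebra has a unit.

\begin{lem}\label{lem:psi}
There is a $*$-homomorphism $\psi : A \to B$ such that
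\begin{gather}
\psi(a_1 \cdots a_m) = \phi(a_1) \cdots \phi(a_m), \label{eq:prod} \\
\psi(a)\phi(b) = \phi(ab) = \phi(a)\psi(b) \label{eq:mod}
\end{gather}
for all $a, b, a_1, \dots, a_m \in A$.
\end{lem}

\begin{proof}
Let $D$ be the linear span of all nonempty finite products of elements of $\phi(A)$. This is a $*$-subalgebra of $B$. If $d \in D$ and $d\,\phi(A) = 0$, then $dD = 0$, so $dd^* = 0$ and $d = 0$. Hence, for each $a \in A$, at most one $d \in D$ satisfies
\begin{equation}\label{eq:def}
d\,\phi(b) = \phi(ab) \quad \text{for all } b \in A.
\end{equation}
When $a = a_1 \cdots a_m$, the element $d = \phi(a_1) \cdots \phi(a_m)$ does so, because $\phi$ is an $n$-homomorphism. Condition \eqref{eq:def} is linear in the pair $(a,d)$, so by (R1) it has a solution $d = \psi(a)$ for every $a$. By uniqueness, $\psi$ is linear and satisfies \eqref{eq:prod}. Uniqueness also gives $\psi(a)\psi(a') = \psi(aa')$, since
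\[
\psi(a)\psi(a')\phi(b) = \psi(a)\phi(a'b) = \phi(aa'b).
\]
By \eqref{eq:prod}, the equality $\psi(a^*) = \psi(a)^*$ holds for products of $m$ elements, and hence for all $a$ by (R1). The first half of \eqref{eq:mod} is \eqref{eq:def}, and the second half is the adjoint of $\psi(b^*)\phi(a^*) = \phi(b^*a^*)$.
\end{proof}

It remains to compute the product of two values of $\phi$. This is where positivity is used.

\begin{lem}\label{lem:root}
For all $a, b \in A$,
\begin{equation}\label{eq:two}
\phi(a)\phi(b) = \psi(ab).
\end{equation}
\end{lem}

\begin{proof}
The word $(a^*a)^m$ has $2m$ letters. Cut it into two blocks of $m$ letters and apply \eqref{eq:prod} to each block. Since $\psi$ is a $*$-homomorphism, we obtain
\[
\big(\phi(a)^*\phi(a)\big)^m = \psi\big((a^*a)^m\big) = \big(\psi(a)^*\psi(a)\big)^m.
\]
By (R2), $\phi(a)^*\phi(a) = \psi(a)^*\psi(a) = \psi(a^*a)$. Thus the sesquilinear map
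\[
S(a,b) = \phi(a)^*\phi(b) - \psi(a^*b)
\]
vanishes on the diagonal, and so $4S(a,b) = \sum_{k=0}^3 i^k S(b + i^k a,\, b + i^k a) = 0$. Replacing $a$ by $a^*$ gives \eqref{eq:two}.
\end{proof}

\section{Nonexistence of Nontrivial Involutive $n$-homomorphisms}

We can now prove the main theorem of Park and Trout \cite[Theorem 4.7]{PT}.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be $C^*$-algebras and let $n \geq 2$. Every involutive $n$-homomorphism $\phi : A \to B$ has the form $\phi = \psi_1 - \psi_2$ for orthogonal $*$-homomorphisms $\psi_1, \psi_2 : A \to B$. For even $n$, the map $\phi$ is itself a $*$-homomorphism.
\end{thm}

\begin{proof}
With $\psi$ as in Lemma \ref{lem:psi}, put $\psi_1 = \frac12(\psi + \phi)$ and $\psi_2 = \frac12(\psi - \phi)$. These maps are linear, they preserve adjoints, and $\phi = \psi_1 - \psi_2$. For $s, t \in \{1, -1\}$, equations \eqref{eq:mod} and \eqref{eq:two} give
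\[
\frac{\psi(a) + s\phi(a)}{2} \cdot \frac{\psi(b) + t\phi(b)}{2}
= \frac{(1 + st)\,\psi(ab) + (s + t)\,\phi(ab)}{4}.
\]
The cases $s = t$ say that $\psi_1$ and $\psi_2$ are multiplicative. The cases $s = -t$ say that they are orthogonal.

If $n$ is even, we may group $n$ factors in pairs and use \eqref{eq:two}:
\[
\phi(a_1 \cdots a_n) = \phi(a_1) \cdots \phi(a_n)
= \psi(a_1a_2) \cdots \psi(a_{n-1}a_n) = \psi(a_1 \cdots a_n).
\]
Hence $\phi = \psi$ by (R1).
\end{proof}

\begin{rmk}
The only property of the $*$-algebra $A$ that we used is (R1), and this follows for all $k$, by induction, from the case $k = 2$. So Theorem \ref{thm:main} holds, with the same proof, whenever $B$ is a $C^*$-algebra and $A$ is a complex $*$-algebra spanned by the products $ab$. No norm on $A$ is needed.
\end{rmk}

\section{Automatic Continuity and Positivity}

The continuity and positivity results of \cite{PT} follow from Lemma \ref{lem:root} as well, with no distinction between even and odd $n$.

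\begin{cor}
Every involutive $n$-homomorphism $\phi : A \to B$ of $C^*$-algebras satisfies $\|\phi\| \leq 1$.
\end{cor}

\begin{proof}
A $*$-homomorphism of $C^*$-algebras is contractive \cite[Theorem 2.1.7]{Mur}, so \eqref{eq:two} yields
\[
\|\phi(a)\|^2 = \|\phi(a^*)\phi(a)\| = \|\psi(a^*a)\| \leq \|a\|^2. \qedhere
\]
\end{proof}

\begin{cor}
The positive $n$-homomorphisms between two $C^*$-algebras are exactly the $*$-homomorphisms.
\end{cor}

\begin{proof}
A positive $n$-homomorphism $\phi$ is involutive, because the positive elements span its domain. For $a \geq 0$, the elements $\phi(a)$ and $\psi(a)$ are positive and have the same square by \eqref{eq:two}, so they coincide by (R2). Thus $\phi = \psi$ by linearity. The converse is immediate.
\end{proof}

\end{document}
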